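# The Otto–Villani theorem by water-filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the logarithmic Sobolev inequality implies Talagrand's transport inequality, with the sharp constant, on every separable metric space. The coupling comes from a single minimisation, whose optimality condition is a calculus problem in one real variable. No theorem of optimal transport is used, and there is no flow, Hamilton–Jacobi equation, tensorisation or Herbst argument.

## 1. Introduction

Let $(X,d)$ be a separable metric space with a Borel probability measure $\mu$. Integrals are with respect to $\mu$ unless stated otherwise. Write

$$
\operatorname{Ent}(f)=\int f\log f-\Big(\int f\Big)\log\int f,
\qquad
|\nabla g|(x)=\limsup_{y\to x}\frac{|g(y)-g(x)|}{d(x,y)},
$$

with $|\nabla g|=0$ at isolated points. For a probability measure $\nu$, put $H(\nu|\mu)=\operatorname{Ent}(d\nu/d\mu)$ if $\nu\ll\mu$, and $H(\nu|\mu)=\infty$ otherwise. Let $W_p^p(\nu,\mu)$ be the infimum of $\int d(x,y)^p\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$.

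**Theorem 1 (Otto–Villani).** *Suppose that*

$$
\operatorname{Ent}(f)\le D\int|\nabla\log f|^2 f \tag{LSI}
$$

*for every bounded Lipschitz function $f>0$. Then, for every Borel probability measure $\nu$,*

$$
W_2^2(\nu,\mu)\le 4D\,H(\nu|\mu).
$$

This contains the main theorem of Fontbona, Gozlan and Jabir [FGJ, Theorem 3.1]. They assume that $X$ is Polish and that (LSI) holds for all densities, with the ascending slope $|\nabla^+g|\le|\nabla g|$ in place of $|\nabla g|$. The factor $4$ is sharp for Gaussian measures.

### Earlier proofs

Otto and Villani [OV] proved the theorem on Riemannian manifolds, by differentiating entropy and $W_2$ along the Fokker–Planck flow. Four routes are known to reach general metric spaces.

| Proof | Ingredients |
|---|---|
| Bobkov–Gentil–Ledoux [BGL], extended to metric spaces by Gozlan–Roberto–Samson [GRS] (see also [AGS]) | Kantorovich duality; the Hamilton–Jacobi inequality for the Hopf–Lax operators; a Herbst-type differential inequality |
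| Gozlan [G], using an argument of Samson | Tensorisation; a slope bound for the Wasserstein distance of empirical measures; Herbst's argument; the law of large numbers in $W_2$; the lower bound in Sanov's theorem |
| Gigli–Ledoux [GL] | The heat flow on a metric measure space and the bound on its Wasserstein speed from [AGS] |
| Fontbona–Gozlan–Jabir [FGJ] | Weak compactness; stability of optimal couplings; existence of Kantorovich potentials; a first variation; truncation of the metric and its removal |

The first two are the simplest that I know. Their final computations are short once the listed ingredients have been established.

### What is new

The new contribution is the proof. Of all the ingredients above it keeps only weak compactness. It does not use the existence of optimal couplings, or even the triangle inequality for $W_2$. Unbounded spaces need no separate treatment, and no moment of $\mu$ or $\nu$ has to be estimated. Beyond elementary measure theory, it uses two textbook facts.

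* **Dunford–Pettis** [Bo, §4.7]. A uniformly integrable sequence in $L^1(\mu)$ has a weakly convergent subsequence.
* **Mazur** [Br, Corollary 3.9]. A convex lower semicontinuous function on a Banach space is weakly lower semicontinuous.

The idea is to fix $\nu$ and $a>4D$, and to minimise

$$
\sqrt{\text{cost of moving }\nu\text{ to }\rho\mu}\;+\;\sqrt{a\operatorname{Ent}(\rho)}
$$

over all densities $\rho$ and all ways of moving the mass. After $\nu$ is cut into small pieces, the best $\rho$ is a maximum of Gaussian bumps. Applying (LSI) to it forces $\rho=1$. So moving all the way to $\mu$ is at least as good as not moving, which is the theorem.

In [FGJ] one minimises instead the *difference* $\sqrt{aH(\cdot|\mu)}-W_2(\cdot,\mu)$. The minus sign calls for upper semicontinuity of the transport cost and for lower bounds on it. This is why truncation and dual potentials appear there. For a *sum*, one can minimise directly over couplings, and neither is needed.

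### Sources of the ideas

Using (LSI) to exclude a nontrivial minimiser is the idea of [FGJ]. Penalising by the distance to a starting point is the device behind Ekeland's principle [E]. The reading of (LSI) as a gradient inequality for the entropy goes back to [OV] and is developed in [BB, HM].

The functional $S+\lambda C$ in Step 2 is a semi-discrete version of one step of the scheme of [JKO]. Its optimality condition is classical and is usually derived by duality [S, Chapter 7]. We obtain it by the water-filling argument of information theory [CT, §9.4]. The comparison $d_j\le d_i$ in Step 3 is the usual monotonicity of minimisers in a penalty parameter, as in [AGS, §3].

The appendix, which is not needed for Theorem 1, gives a short proof of the general existence theorem of [FGJ].

## 2. Proof of Theorem 1

We may assume $H(\nu|\mu)<\infty$. Fix $a>4D$ and $\varepsilon>0$. By separability there are finitely or countably many disjoint Borel sets $A_1,A_2,\dots$ and points $y_i$ with

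$$
A_i\subset B(y_i,\varepsilon),\qquad q_i:=\nu(A_i)>0,\qquad \sum_i q_i=1.
$$

Put $d_i(x)=\varepsilon+d(x,y_i)$.

A *plan* is a family $r=(r_i)$ of nonnegative functions in $L^1(\mu)$ with $\int r_i=q_i$. It spreads the mass of $A_i$ according to $r_i\mu$. Writing $\rho=\sum_i r_i$, which is a probability density, define

$$
C(r)=\sum_i\int d_i^2\,r_i\ \ge\varepsilon^2,\qquad
S(r)=\int\rho\log\rho\ \ge0,\qquad
E(r)=\sqrt{C(r)}+\sqrt{aS(r)}.
$$

The plan $r_i=\mathbf 1_{A_i}\,d\nu/d\mu$ leaves $\nu$ in place. Since $d_i\le2\varepsilon$ on $A_i$, it shows that

$$
\inf E\le2\varepsilon+\sqrt{aH(\nu|\mu)}. \tag{1}
$$

**Claim.** *$E$ has a minimiser $r$, and $S(r)=0$.*

The claim implies the theorem. Indeed, $S(r)=0$ means that $\rho=1$ almost everywhere, so $\sum_i(r_i\mu)\otimes\nu(\,\cdot\,|A_i)$ is a coupling of $\mu$ and $\nu$. Its cost is at most $C(r)$, because $d(x,y)\le d_i(x)$ for $y\in A_i$. By (1),

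$$
W_2(\nu,\mu)\le\sqrt{C(r)}=E(r)\le2\varepsilon+\sqrt{aH(\nu|\mu)}.
$$

Now let $\varepsilon\downarrow0$ and $a\downarrow4D$. It remains to prove the claim.

### Step 1. A minimiser exists

Along a minimising sequence $r^k$, the integrals $\int\rho^k\log\rho^k$ are bounded. So the functions $\rho^k$, and hence the functions $r_i^k\le\rho^k$, are uniformly integrable. Pass to a diagonal subsequence along which $r_i^k\rightharpoonup r_i$ weakly in $L^1$ for every $i$. Then $r$ is a plan. Also $\rho^k\rightharpoonup\rho$, because the tails $\sum_{i>n}r_i^k$ have norm $\sum_{i>n}q_i$ for every $k$.

On nonnegative $u\in L^1$, the functionals $\int u\log u$ and $\int d_i^2u$ are convex, and lower semicontinuous by Fatou's lemma. They are therefore weakly lower semicontinuous. Thus $S(r)\le\liminf S(r^k)$ and $C(r)\le\liminf C(r^k)$, so $r$ minimises $E$.

Write $S_*=S(r)$ and $C_*=C(r)$; both are finite by (1). Suppose, for a contradiction, that $S_*>0$, and put

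$$
\lambda=\sqrt{S_*/(aC_*)}>0.
$$

### Step 2. Water-filling

The square root lies below its tangent lines. So every plan $r'$ satisfies

$$
0\le E(r')-E(r)\le\tfrac12\sqrt{a/S_*}\,\Big[S(r')-S_*+\lambda\big(C(r')-C_*\big)\Big].
$$

Hence $r$ also minimises $S+\lambda C$.

Fix $i$ and let $b=\sum_{j\ne i}r_j$. The function $w\mapsto\int(we^{-\lambda d_i^2}-b)_+$ is continuous, vanishes at $0$ and tends to infinity. Choose $w_i>0$ at which it equals $q_i$, and set

$$
g_i=w_ie^{-\lambda d_i^2},\qquad u=(g_i-b)_+.
$$

The strictly convex function

$$
L_x(t)=(b(x)+t)\log(b(x)+t)-t-t\log g_i(x),\qquad t\ge0,
$$

has derivative $\log(b(x)+t)-\log g_i(x)$. Its unique minimiser is therefore $t=u(x)$.

Since $\int u=\int r_i$, replacing $r_i$ by $u$ gives a plan and changes $S+\lambda C$ by

$$
\int\big[L_x(u(x))-L_x(r_i(x))\big]\,d\mu(x).
$$

All terms are integrable, as $S_*,C_*<\infty$ and both $u$ and $d_i^2u$ are bounded. The change cannot be negative, so $r_i=u$ almost everywhere. Consequently, outside one null set, for every $i$,

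$$
\rho\ge g_i>0,\qquad\text{and}\qquad\rho=g_i\ \text{ wherever }r_i>0. \tag{2}
$$

### Step 3. Apply (LSI)

By (2), $\rho=\max_i g_i$. We keep finitely many of these bumps and narrow them slightly, which takes care of ties. Choose $\delta_n>0$ tending to $0$ so slowly that $\delta_n^{-1}\sum_{i>n}q_i\to0$, and put

$$
f_n=\max_{j\le n}\,g_je^{-\delta_nd_j^2}=\max_{j\le n}\,w_je^{-(\lambda+\delta_n)d_j^2}.
$$

This function is positive, bounded and Lipschitz.

Fix a point $x$ where (2) holds. Near $x$, only the indices that attain the maximum at $x$ matter. Among them choose $j$ with $d_j(x)$ largest. Since every $d_i$ is $1$-Lipschitz,

$$
|\nabla\log f_n|(x)\le2(\lambda+\delta_n)\,d_j(x). \tag{3}
$$

By (2), at the point $x$ we have

$$
f_n\le\rho e^{-\delta_nd_j^2},\qquad\text{and}\qquad
f_n\ge\rho e^{-\delta_nd_i^2}\ \text{ whenever } i\le n \text{ and } r_i>0. \tag{4}
$$

So $d_j\le d_i$ for all such $i$. Using $te^{-\delta_nt}\le\delta_n^{-1}$ for the terms with $i>n$, we get

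$$
d_j^2f_n\le\sum_i r_i\,d_j^2e^{-\delta_nd_j^2}\le\sum_{i\le n}d_i^2r_i+\delta_n^{-1}\sum_{i>n}r_i.
$$

Combine this with (3), integrate, and apply (LSI):

$$
\operatorname{Ent}(f_n)\le4D(\lambda+\delta_n)^2\Big(C_*+\delta_n^{-1}\sum_{i>n}q_i\Big).
$$

By (4), $f_n\le\rho$ and $f_n\to\rho$ almost everywhere. As $|f_n\log f_n|\le1+|\rho\log\rho|$, dominated convergence gives $\operatorname{Ent}(f_n)\to S_*$. Therefore

$$
S_*\le4D\lambda^2C_*=\frac{4D}{a}\,S_*<S_*.
$$

This contradiction proves the claim, and with it Theorem 1. ∎

## Appendix. The existence theorem of Fontbona, Gozlan and Jabir

The longest argument in [FGJ] is the proof of their Theorem 2.1. It uses truncated costs, the optimality equations of the truncated problems, and convergence of the supports of optimal couplings. It can be replaced by the observation that only densities below one explicit function need to be considered.

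**Theorem 2.** *Let $(X,d)$ be complete and separable, and let $p\ge1$, $a'>0$ and $t_0\ge0$. Suppose that, for every Borel set $A$ with $\mu(A)\ge\frac12$,*

$$
\mu\{x:d(x,A)>t\}\le e^{-(t-t_0)^p/a'}\qquad(t\ge t_0).
$$

*Then for every $a>a'$, the functional $F(\nu)=aH(\nu|\mu)-W_p^p(\nu,\mu)$ attains a finite minimum on $\{\nu:H(\nu|\mu)<\infty\}$.*

This covers the "power type" costs $\phi(d)$ of [FGJ]. With $p=\sup_{t>0}t\phi'(t)/\phi(t)$, the ratio $\phi(t)^{1/p}/t$ is nonincreasing, so $\phi^{1/p}$ is subadditive. Hence $\phi(d)^{1/p}$ is a metric uniformly equivalent to $d$, and their hypothesis is stated for that metric.

Here we do use two standard transport results.

* **Kantorovich duality** [V, Theorem 5.10(i)]. $W_p^p(\nu,\mu)$ is the supremum of $\int\psi\,d\nu+\int\varphi\,d\mu$ over bounded continuous pairs with $\psi(x)+\varphi(y)\le d(x,y)^p$.
* **Convergence in $W_p$** [V, Theorem 6.9]. Weak convergence of probability measures with finite $p$-th moments, together with convergence of these moments, implies convergence in $W_p$.

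*Proof.* Fix $o\in X$. The hypothesis, applied to a large ball, gives $\int e^{\theta d(o,\cdot)^p}<\infty$ for every $\theta<1/a'$. Put

$$
m(x)=\int d(x,y)^p\,d\mu(y),\qquad G=e^{m/a}.
$$

Minkowski's inequality gives $m^{1/p}\le d(o,\cdot)+m(o)^{1/p}$. Since $a>a'$, the functions $G$, $G\log G$ and $d(o,\cdot)^pG$ are integrable.

Let $K$ be the set of probability densities $h\le G$. It contains $1$ and is weakly sequentially compact in $L^1$. On $K$ the entropy is finite and weakly lower semicontinuous. Weak convergence within $K$ implies convergence of $p$-th moments, since $d(o,\cdot)^pG$ is integrable, and hence convergence in $W_p$. So $h\mapsto F(h\mu)$ attains a finite minimum $M\le F(\mu)=0$ on $K$.

Suppose that $F(\nu)<M$ for some $\nu$ of finite entropy. By duality, after shifting by a constant, there is an admissible pair $(\psi,\varphi)$ with $\int\varphi=0$ and $aH(\nu|\mu)-\int\psi\,d\nu<M$. Put $Z=\int e^{\psi/a}$ and $h=e^{\psi/a}/Z$. Then

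$$
F(h\mu)\le aH(h\mu|\mu)-\int\psi h=-a\log Z\le aH(\nu|\mu)-\int\psi\,d\nu<M\le0,
$$

where the second inequality is $H(\nu|h\mu)\ge0$. In particular $Z>1$. Integrating $\psi(x)+\varphi(y)\le d(x,y)^p$ in $y$ gives $\psi\le m$. Hence $h\in K$, which contradicts $F(h\mu)<M$. ∎
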